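\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\inte}{int}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[The H\"older Exponent at Every Primitive Major]{The Local H\"older Exponent of Core Entropy at Every Primitive Major}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the local H\"older exponent of core entropy at every degree $d$ primitive major $M$. It equals $h(M)/(k(M)\log d)$, where $k(M)$ is the size of the largest Jordan block at the leading eigenvalue in Thurston's algorithm. On a stratum with $s$ leaves, $k$ takes exactly the values $1,\dots,s$, and generically $k=1$. The exponent is attained at rational majors of positive entropy, but not at a generic unicritical major.
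\end{abstract}

\maketitle

\section{Introduction}

Thurston introduced the core entropy of a postcritically finite polynomial as the entropy of its action on the Hubbard tree, and gave an algorithm which computes it from a primitive major (\cite{Th+}, \cite{Ga}). The result extends to a continuous function $h$ on the space $PM(d)$ of degree $d$ primitive majors, by \cite{Ti1} and \cite{DS} for $d=2$ and by \cite{GT} in general.

The regularity of $h$ has long been expected to depend on its value (\cite{GT}, \cite{HS}), as it does in the related problems of \cite{CT} and \cite{Ti2}. Kewarth \cite{Ke1} formulates the expectation as follows.

\begin{conjecture}
At every $M\in PM(d)$ of positive entropy, the local H\"older exponent $\alpha_{loc}(h,M)$ equals $h(M)/\log d$.
\end{conjecture}

For quadratics, \cite{Ju} found matching asymptotics at rational angles, and \cite{HS} proved the lower bound on the exponent for a large class of non-recurrent angles. The strongest results so far are those of \cite{Ke1}. There the formula is proved for the restriction of $h$ to the unicritical stratum $\Pi(d)$, which is a circle, and is disproved in general by a cubic major with entropy $\log 2$ and exponent at most $\log 2/(2\log 3)$. For $d\ge 3$ this leaves the exponent of $h$ itself undetermined, even at unicritical majors. In this paper we determine it at every point of $PM(d)$.

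In section \ref{operator} we apply Thurston's algorithm to all pairs of angles, rather than only the postcritical ones. This gives a positive operator $A_M$ on a Banach space that does not depend on $M$, so that majors from different strata can be compared. Its spectral radius is $e^{h(M)}$. When $h(M)>0$ this is an isolated eigenvalue, and we call the size of its largest Jordan block the \emph{index} $k(M)$. For rational $M$ the index can be read from Thurston's finite matrix. When $h(M)=0$ we set $k(M)=1$.

Section \ref{perturbation} bounds how far the entropy can move under a perturbation, and section \ref{gaps} constructs perturbations which move it almost that far. Write:
\[
\omega(M,\delta)=\sup\{|h(M')-h(M)| \mid md(M,M')\le\delta\}.
\]
Section \ref{mainproof} then proves our main result:

\begin{theorem}
\label{main}
Let $d\ge2$, let $M\in PM(d)$, and let $\Pi$ be the stratum containing $M$. Then:
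\[
\alpha_{loc}(h,M)=\alpha_{loc}(h\mid_\Pi,M)=\frac{h(M)}{k(M)\log d}.
\]
More precisely, call this number $\alpha$. There is a $C>0$ such that for all small $\delta$:
\begin{align*}
\delta^\alpha|\log\delta|^{-C}&\le\omega(M,\delta)\le C\delta^\alpha|\log\delta|^{1/k(M)} && \text{if } h(M)>0,\\
C^{-1}|\log\delta|^{-1}&\le\omega(M,\delta) && \text{if } h(M)=0.
\end{align*}
\end{theorem}

So the conjecture holds at $M$ exactly when $k(M)=1$. Section \ref{range} finds the possible values of the index.

\begin{theorem}
\label{indexthm}
Let $d\ge 2$.
\begin{enumerate}
\item If $M\in PM(d)$ has $s$ leaves then $k(M)\le s$.
\item For every $1\le k\le s$, each stratum with $s$ leaves contains a rational major of entropy $\log2$ and index $k$.
\item There is an open dense subset of $PM(d)$ on which $h>0$ and $k=1$.
\end{enumerate}
\end{theorem}

In particular:
\[
\frac{h(M)}{(d-1)\log d}\le\alpha_{loc}(h,M)\le\frac{h(M)}{\log d},
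\]
and both bounds are achieved with positive entropy in every degree. Taking $s=1$ recovers the main theorem of \cite{Ke1} and shows that it remains true without restricting $h$ to $\Pi(d)$. The cubic example of \cite{Ke1} must have index $2$, so its exponent is exactly $\log2/(2\log3)$.

We do not find the best logarithmic factors in theorem \ref{main}. However, section \ref{endpoint} shows that the upper bound cannot be replaced by a pure power.

\begin{theorem}
\label{endpointthm}
Write $\alpha=\alpha_{loc}(h,M)$. If $M$ is rational and $h(M)>0$, then $\omega(M,\delta)=O(\delta^\alpha)$. For all $M$ in a dense $G_\delta$ subset of $\Pi(d)$, we have $h(M)>0$ and $\limsup_{\delta\to0}\omega(M,\delta)/\delta^\alpha=\infty$.
\end{theorem}

Several ideas come from earlier work. For interval maps with holes, Bandtlow and Rugh \cite{BR} refined the perturbation theorem of \cite{KL} to bound the exponent from below by an expression of the same shape as ours, with the order of a pole in the denominator. Proposition \ref{modulus} is an analogue of their result. From \cite{Ke1} we take the use of eigenvectors obeying the triangle inequality, the plan of comparing two nearby majors with each other, and the shortest pair argument in lemma \ref{stall}. Such eigenvectors play the role of the constant slope models of \cite{MT}.

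\section{Background}
\label{background}

\subsection{PM(d)}

Let $\T=\mathbb{R}/\mathbb{Z}$, let $\sigma$ be its usual metric, and let $T(x)=dx$. Arcs are closed and nondegenerate unless we say otherwise. A \emph{primitive major} is a collection $M=\{L_1,\dots,L_s\}$ of disjoint ideal chords or polygons in the closed disc, called leaves, such that $T$ sends the $n_a$ vertices of $L_a$ to a single \emph{critical value} $v_a$, and $\sum_a(n_a-1)=d-1$. The majors with given $n_1,\dots,n_s$ form the stratum $\Pi(n_1,\dots,n_s)$. We identify a leaf with its set of vertices.

Collapsing each leaf to a point turns $\T$ into a graph $\gamma(M)$. It consists of $d$ \emph{loops} of length $1/d$, joined at the leaves in a tree pattern (see \cite[section 3]{GT}). The map $T$ descends to $\gamma(M)$ and sends each loop homeomorphically onto $\T$, multiplying lengths by $d$. Let $d_M$ be the pullback to $\T$ of the path metric of $\gamma(M)$. Thurston's metric is:
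\[
md(M,M')=\sup_{x,y\in\T}|d_M(x,y)-d_{M'}(x,y)|.
\]
The exponent $\alpha_{loc}(h,M)$ is the supremum of those $\beta\ge0$ for which $\omega(M,\delta)=O(\delta^\beta)$ as $\delta\to 0$. The exponent of $h\mid_\Pi$ is defined in the same way using only $M'\in\Pi$.

\subsection{Thurston's Algorithm}

A leaf $L$ \emph{separates} $x$ and $y$ if they lie in different components of $\T\setminus L$. Let $L_{a_1},\dots,L_{a_r}$ be the separating leaves, in order from $x$ to $y$. The \emph{pieces} of $(x,y)$ are the pairs:
\[
(Tx,v_{a_1}),\ (v_{a_1},v_{a_2}),\ \dots,\ (v_{a_r},Ty).
\]
If $r=0$ the only piece is $(Tx,Ty)$. Repeating this $n$ times gives the \emph{$n$-pieces}. They form a chain from $T^nx$ to $T^ny$ whose intermediate points lie in:
\[
P_n=\{T^iv_a \mid 0\le i<n,\ 1\le a\le s\}.
\]
Hence:
\begin{equation}
\label{two}
\text{all but at most two $n$-pieces of any pair lie in } P_n\times P_n.
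\end{equation}

If $M$ is rational, meaning that its vertices are, then $P=\bigcup_nP_n$ is finite. \emph{Thurston's matrix} is indexed by the unordered pairs of distinct points of $P$, and records how often one pair is a piece of another. We use only two facts about core entropy, both from \cite{GT}. First, $h$ is continuous on $PM(d)$. Second, for rational $M$, the number $e^{h(M)}$ is the larger of $1$ and the spectral radius of Thurston's matrix. Rational majors are dense, since each leaf can be rotated slightly, so these facts determine $h$.

\subsection{Positive Operators}

Let $X$ be the space of bounded symmetric functions on $\T\times\T$ which vanish on the diagonal, with the supremum norm. Indicator functions are always taken to be $0$ on the diagonal, and $\one$ is the indicator of all pairs. All pseudometrics below are bounded.

A positive operator $A$ on $X$ has $\|A\|=\|A\one\|$, and its spectral radius $\lambda$ lies in its spectrum \cite[V.4.1]{Sc}. So for $\mu>\lambda$ the resolvent $R(\mu)=\sum_{n\ge0}\mu^{-n-1}A^n$ is positive and:
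\begin{equation}
\label{blowup}
\|R(\mu)\|\ge(\mu-\lambda)^{-1}.
\end{equation}
If every $A^n$ is within distance $2$ of a finite rank operator, then the essential spectral radius is at most $1$. In that case each spectral value of modulus greater than $1$ is a pole of the resolvent \cite{Nu}, and the order of the pole is the size of the largest Jordan block.

\section{The Action on Pseudometrics}
\label{operator}

In this section we define the operator $A_M$ and the index, and we show that on pseudometrics $A_M$ depends continuously on $M$.

\begin{definition}
For $u\in X$, let $A_Mu(x,y)$ be the sum of $u$ over the pieces of $(x,y)$. Let $\lambda(M)$ be the spectral radius of $A_M$ and $R_M(\mu)$ its resolvent. For $\mu>\lambda(M)$ put $u_\mu=R_M(\mu)\sigma$.
\end{definition}

We drop $M$ from the notation when it is fixed, and mark objects belonging to $M'$ or $M''$ with primes. A pair has at most $d$ pieces, and $A^n\one(x,y)\ge\one(T^nx,T^ny)$, so $1\le\lambda\le d$. By \eqref{two}, $A^n$ is the sum of a finite rank operator and an operator of norm at most $2$. Thus we can make the following definition.

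\begin{definition}
If $\lambda(M)>1$, the index $k(M)$ is the order of the pole of $R_M$ at $\lambda(M)$.
\end{definition}

Call an arc $J$ \emph{$n$-free} if $d^n|J|<1$ and, for $0\le i<n$, the interior of $T^i(J)$ contains no vertex of $M$.

\begin{lemma}
\label{basic}
Let $u\in X$ and $n\ge 1$.
\begin{enumerate}
\item If $u$ is a pseudometric then so is $Au$, and $Au(x,y)\ge u(Tx,Ty)$. Also $A\sigma\le d\sigma$.
\item If $z$ is a vertex of a leaf $L$, and $x,y$ do not lie in a common component of $\T\setminus L$, then $Au(x,y)=Au(x,z)+Au(z,y)$.
\item If $\sigma(x,y)\le d^{-n}$ then the number of $n$-pieces of $(x,y)$ is at most $1+|P_n|\le dn$.
\item If $J$ is $n$-free and $x\notin\inte J$, then there is a point $b\notin\inte T^n(J)$ such that $A^nu(x,y)-u(b,T^ny)$ is constant for $y\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give each loop the pullback of $u$ under $T$. Then $Au(x,y)$ is the sum, over the loops crossed from $x$ to $y$, of the value at the points of entry and exit. In other words $Au$ is obtained by gluing $d$ copies of $u$ at single points. In particular $A\sigma=d\cdot d_M$. This gives (1) and (2).

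For (3), let $J$ be a shortest arc from $x$ to $y$. A leaf which separates the ends of an arc has a vertex in its interior, and such vertices occur in the same order as their leaves. By induction, the $n$-pieces are the pairs $(T^nz_i,T^nz_{i+1})$ for some subdivision $x=z_0,z_1,\dots,z_m=y$ of $J$. The map $T^n$ is injective on $\inte J$ and sends $z_1,\dots,z_{m-1}$ into $P_n$. So $m\le1+|P_n|$.

For (4), the arc $J$ lies in one loop. Let $x^*$ be the point of this loop nearest to $x$ in $\gamma(M)$. It is either $x$ or a leaf, so it is not in $\inte J$. As $T$ is injective on the loop, $Tx^*\notin\inte T(J)$. For $y\in J$ we have $Au(x,y)=Au(x,x^*)+u(Tx^*,Ty)$. This is the case $n=1$, and the general case follows by induction.
\end{proof}

By (1), each $u_\mu$ is a pseudometric. An \emph{eigenmetric} is a nonzero pseudometric $\rho$ with $A\rho=\lambda\rho$. For a pseudometric $u$ put:
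\[
\osc_\delta(u)=\sup\{u(x,y)\mid\sigma(x,y)\le\delta\}.
\]
The triangle inequality gives $\osc_{m\delta}(u)\le m\osc_\delta(u)$ for positive integers $m$. We will often use the identity:
\begin{equation}
\label{split}
R(\mu)=\sum_{i<N}\mu^{-i-1}A^i+\mu^{-N}A^NR(\mu).
\end{equation}

\begin{lemma}
\label{osc}
Let $N\ge1$, $\lambda<\mu\le d+1$ and $1<\tau\le\min(\mu,d)$. There is a constant $C$, depending only on $d$ and $\tau$, such that:
\begin{enumerate}
\item $\osc_{d^{-N}}(\rho)\le(1+|P_N|)\lambda^{-N}\|\rho\|$ for every eigenmetric $\rho$,
\item $\osc_{d^{-N}}(u_\mu)\le CN\tau^{-N}\|u_\mu\|$,
\item $\|R(\mu)\|\le C\|u_\mu\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $\rho=\lambda^{-N}A^N\rho$ and lemma \ref{basic}(3). If $\sigma(x,y)\le d^{-N}$ then:
\begin{equation}
\label{head}
\sum_{i<N}\mu^{-i-1}A^i\sigma(x,y)\le\sum_{i<N}\tau^{-i}d^{i-N}\le N\tau^{-N}.
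\end{equation}
Since $\|u_\mu\|\ge\|\sigma\|/(d+1)$, part (2) follows from \eqref{split} and lemma \ref{basic}(3).

For (3), fix $n$ with $dn\le\tau^n/2$. Treating pairs at distance at most $d^{-n}$ and the remaining pairs separately gives $A^n\one\le dn\one+d^{2n}\sigma$. Then \eqref{split} yields $R(\mu)\one\le C\one+\frac12R(\mu)\one+d^{2n}u_\mu$, and the claim follows.
\end{proof}

Suppose $\lambda>1$. By part (3), the uniform limit:
\begin{equation}
\label{rho}
\rho=\lim_{\mu\downarrow\lambda}(\mu-\lambda)^ku_\mu
\end{equation}
is nonzero, so it is an eigenmetric. If $\lambda^n>2$ then $\rho$ does not vanish identically on $P_n\times P_n$, since otherwise \eqref{two} would give $\lambda^n\|\rho\|\le2\|\rho\|$.

\begin{lemma}
\label{close}
Suppose $md(M,M')\le\delta<1/d$. Then each critical value of $M'$ is within $d\delta$ of a critical value of $M$. Moreover, for a constant $C$ depending only on $d$, every pseudometric $u$ satisfies:
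\[
\|A'u-Au\|\le C\osc_\delta(u).
\]
\end{lemma}

\begin{proof}
Two vertices $p,q$ of a leaf of $M'$ satisfy $d_M(p,q)\le\delta<\sigma(p,q)$. So a shortest path between them in $\gamma(M)$ meets a leaf, and $p$ is within $\delta$ of a vertex of $M$. This proves the first claim.

For the second, suppose first that $x$ and $y$ lie in a common loop of $\gamma(M)$. Let $q_1,\dots,q_r$ be the leaves of $M'$ separating them, in order and viewed as points of $\gamma(M')$. Put $q_0=x$ and $q_{r+1}=y$. We claim that each $q_i$ is within $d_{M'}$-distance $5\delta$ of $x$ or of $y$.

This is clear if $d_M(x,y)=0$. Otherwise the loop provides two routes from $x$ to $y$. Each consists of arcs of $\T$ and jumps between vertices of a leaf of $M$, and each jump has $d_{M'}$-length at most $\delta$. Since $q_i$ disconnects $x$ from $y$ in $\gamma(M')$, the two routes contain points $z$ and $\tilde z$ respectively within $d_{M'}$-distance $\delta$ of $q_i$. Then $d_M(z,\tilde z)\le3\delta$. Any path in the loop from $z$ to $\tilde z$ meets $x$ or $y$, so $z$ is within $d_M$-distance $3\delta$ of one of them. The claim follows.

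Since $d_{M'}(x,q_i)$ increases with $i$, there is an $m$ such that $q_0,\dots,q_m$ are within $5\delta$ of $x$ and the others are within $5\delta$ of $y$. So one $M'$-piece of $(x,y)$ has its ends within $5d\delta$ of $Tx$ and $Ty$, and the rest have length at most $5d\delta$. Thus:
\[
A'u(x,y)\le u(Tx,Ty)+(d+1)\osc_{5d\delta}(u).
\]
For general $x,y$, cut at the separating leaves of $M$ and use the triangle inequality for $A'u$. This gives $A'u\le Au+C\osc_\delta(u)$. Exchanging $M$ and $M'$ completes the proof.
\end{proof}

\section{Perturbation Estimates}
\label{perturbation}

Our aim here is to bound $\lambda'-\lambda$, and to show that a multiple pole keeps the resolvent large after a perturbation. From now until the end of section \ref{mainproof} we fix $M$. The constants $C,c>0$ depend only on $M$ and may change from line to line, and $N$ is a sufficiently large integer. We put:
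\[
\epsilon=N\lambda^{-N}.
\]
In this section $M'$ is any major with $md(M,M')\le d^{-N}$, and $\rho$ is the eigenmetric \eqref{rho}.

\begin{lemma}
\label{truncate}
Suppose $\lambda>1$. There is a $c_0>0$ such that the indicator $\chi$ of $\{\rho\ge c_0\}$ has the following property. If $\epsilon\le\eta\le\epsilon^{1/k}$ and $\lambda+\eta>\lambda'$, then:
\[
\|R'(\lambda+\eta)\chi\|\ge c/\eta.
\]
Moreover, we always have $\lambda'\ge\lambda-C\epsilon$.
\end{lemma}

\begin{proof}
Fix $n$ with $\lambda^n\ge4$. Let $\beta$ be the least positive value of $\rho$ on $P_n\times P_n$, and put $c_0=\beta/(4\lambda^n)$. By lemmas \ref{osc}(1) and \ref{close}, we have $\|(A')^n\rho-\lambda^n\rho\|\le C\epsilon$, and each value of $\rho$ on $P'_n\times P'_n$ is either at most $C\epsilon$ or at least $\beta/2$.

If $\rho(x,y)<c_0$ then $(A')^n\rho(x,y)<\beta/2$. So by \eqref{two}, $\rho\le C\epsilon$ on all but two of the $n$-pieces of $(x,y)$ for $M'$. Hence for any $\kappa>0$, the function $w=\max(\rho-\kappa,0)$ satisfies:
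\begin{align*}
(A')^nw&\ge\lambda^n\rho-C_1\epsilon-2\kappa &&\text{where }\rho<c_0,\\
(A')^nw&\ge\lambda^n\rho-C_1\epsilon-d^n\kappa &&\text{everywhere},
\end{align*}
with $C_1$ independent of $\kappa$. Given $\eta\in[\epsilon,\epsilon^{1/k}]$, put $\mu=\lambda+\eta$ and $\kappa=C_2\eta$, where $C_2$ is so large that $2\kappa\ge C_1\epsilon+(\mu^n-\lambda^n)\|\rho\|$. Where $\rho<c_0$ we get $(A')^nw\ge\mu^n\rho-4\kappa\ge\mu^n(\rho-\kappa)$. Since also $(A')^nw\ge0$, we conclude that:
\begin{equation}
\label{sub}
(A')^nw\ge\mu^nw-C\eta\chi.
\end{equation}
For large $N$ we have $\|w\|\ge\|\rho\|/2$ and $\chi\le2w/c_0$. Taking $\eta=\epsilon$ gives $(A')^nw\ge(\lambda^n-C\epsilon)w$, so $\lambda'\ge\lambda-C\epsilon$. If $\mu>\lambda'$, then iterating \eqref{sub} gives:
\[
w\le C\eta\sum_{j\ge0}\mu^{-n(j+1)}(A')^{nj}\chi\le C\eta R'(\mu)\chi,
\]
which proves the first claim.
\end{proof}

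\begin{proposition}
\label{modulus}
If $\lambda>1$ then:
\[
-C\epsilon\le\lambda'-\lambda\le C\epsilon^{1/k}.
\]
If $\lambda=1$ then $\lambda'\to1$ as $M'\to M$.
\end{proposition}

\begin{proof}
The lower bound is part of lemma \ref{truncate}. For $\max(\lambda,\lambda')<\mu\le d+1$ we have the resolvent identity:
\begin{equation}
\label{resid}
u'_\mu-u_\mu=R'(\mu)(A'-A)u_\mu.
\end{equation}
So for each fixed $\tau$ with $1<\tau\le\min(\mu,d)$, lemmas \ref{osc} and \ref{close} give:
\begin{equation}
\label{compare}
\|u'_\mu-u_\mu\|\le C_\tau N\tau^{-N}\|u_\mu\|\,\|u'_\mu\|.
\end{equation}
Suppose $\lambda'>\lambda$ and $\tau\le\lambda'$. As $\mu\downarrow\lambda'$ we have $\|u'_\mu\|\to\infty$, by \eqref{blowup} and lemma \ref{osc}(3). Dividing \eqref{compare} by $\|u'_\mu\|$ and taking the limit gives:
\[
1\le C_\tau N\tau^{-N}\|u_{\lambda'}\|.
\]
If $\lambda>1$, take $\tau=\lambda$ and use $\|u_{\lambda'}\|\le C(\lambda'-\lambda)^{-k}$. If $\lambda=1$, then $\|u_{\lambda'}\|\le\|u_\tau\|$, so the inequality fails for large $N$. Hence for each $\tau>1$ we eventually have $\lambda'<\tau$.
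\end{proof}

\begin{corollary}
\label{identify}
For every $M$ we have $h(M)=\log\lambda(M)$. If $M$ is rational and $h(M)>0$, then $k(M)$ is the size of the largest Jordan block of Thurston's matrix at $\lambda(M)$.
\end{corollary}

\begin{proof}
Let $M$ be rational. Thurston's matrix describes the action of $A$ on restrictions to $P\times P$. So its spectral radius is at most $\lambda$, and its resolvent at $\mu>\lambda$ has norm at most $\|R(\mu)\|$. If $\lambda>1$, the limit \eqref{rho} is nonzero on $P\times P$, so this resolvent has a pole of order exactly $k$ at $\lambda$. This proves both claims for rational $M$. As $h$ and $\log\lambda$ are continuous, they agree everywhere.
\end{proof}

By \cite{Ro}, the index of such a rational major is also the largest number of strongly connected components of maximal growth rate that one path in the graph of Thurston's matrix can visit.

\begin{proposition}
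\label{persist}
Suppose $\lambda>1$. If $\epsilon\le\eta\le\epsilon^{1/k}$ and $\mu=\lambda+\eta>\lambda'$, then:
\[
\|u'_\mu\|\ge\frac{c\,\epsilon^{1/k}}{\epsilon\,\eta}.
\]
\end{proposition}

\begin{proof}
Put $\eta_1=K\epsilon^{1/k}$ and $\mu_1=\lambda+\eta_1$, where $K\ge2$ is a constant to be chosen. Then $\epsilon\|u_{\mu_1}\|\le CK^{-k}$ with $C$ independent of $K$. For large $K$, inequality \eqref{compare} with $\tau=\lambda$ first gives $\|u'_{\mu_1}\|\le2\|u_{\mu_1}\|$, and then:
\[
\eta_1^k\|u'_{\mu_1}-u_{\mu_1}\|\le CK^{-k}\le c_0/4.
\]
Fix such a $K$. By \eqref{rho}, for large $N$ we have $\eta_1^ku'_{\mu_1}\ge\rho-c_0/2$, and so $u'_{\mu_1}\ge c\epsilon^{-1}\chi$. Therefore:
\[
u'_\mu=u'_{\mu_1}+(\mu_1-\mu)R'(\mu)u'_{\mu_1}\ge c\,\epsilon^{1/k-1}R'(\mu)\chi.
\]
Now apply lemma \ref{truncate}.
\end{proof}

\section{Entropy Gaps}
\label{gaps}

We now construct perturbations which change the entropy. Put $\delta=d^{-N}$. For $t=(t_1,\dots,t_s)$ with $t_a\in[v_a,v_a+\delta/2]$, let $M(t)$ be obtained by rotating each $L_a$ through $(t_a-v_a)/d$, so that its critical value becomes $t_a$. For large $N$ these are primitive majors in the stratum of $M$. Let $Q_N$ be the set of all of them. A shortest path crosses each leaf at most once, so any two members of $Q_N$ are at distance at most $s\delta/d\le\delta$.

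The plan is to place each critical value at the base of a small side branch, and then to move it into that branch. This lengthens almost every separated pair. The first lemma keeps the critical orbits away from the moving leaves, and the second finds the branches.

\begin{lemma}
\label{noreturn}
There are arcs $I_a\subset[v_a,v_a+\delta/2]$ of length $\ell=\delta/(40s^2N)$ such that $T^i(I_a)\cap I_b=\emptyset$ for all $a,b$ and $0\le i\le N$, except when $i=0$ and $a=b$.
\end{lemma}

\begin{proof}
Choose the left ends $t_a$ independently and uniformly in $[v_a,v_a+\delta/4]$. If $T^i(I_a)$ meets $I_b$, then $d^it_a-t_b$ is within $d^i\ell$ of an integer. Given the coordinates other than $t_a$, this quantity is uniform in an interval of length between $d^i\delta/8$ and $1$, also when $a=b$ and $i\ge1$. So the event has probability at most $16\ell/\delta$. There are at most $2s^2N$ events, and $32s^2N\ell/\delta<1$.
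\end{proof}

\begin{lemma}
\label{branch}
Let $J$ be an arc with $|J|<1$, and suppose $d^j|J|>\|A^j\|$. Then there are $p\in J$ and $1\le m\le j$ with the following property. For each pseudometric $u$ there is a $q\in J$ such that for all $b\notin\inte J$:
\[
A^mu(b,q)\ge A^mu(b,p)+\|u\|/3.
\]
\end{lemma}

\begin{proof}
We claim that for some $i<j$ there is an $i$-free arc $K\subset J$ such that the ends of $T^i(K)$ are vertices of the same leaf. Suppose not. We show by induction on $i\le j$ that $J$ can be divided into $i$-free arcs $K$ so that the $i$-pieces of $\partial J$ are the pairs $\partial T^i(K)$. For $i=0$ take $J$ itself.

Given such a $K$ with $i<j$, the arc $T^i(K)$ contains at most one vertex of each leaf, because subarcs of $K$ are $i$-free. So the leaves separating its ends are exactly those with a vertex in its interior. Cut $K$ at the preimages of these vertices. The image under $T^i$ of each new arc lies in a loop and is not the whole loop, so it has length less than $1/d$. Hence the new arcs are $(i+1)$-free, which completes the induction. Each $j$-free arc is shorter than $d^{-j}$ and gives a $j$-piece off the diagonal. Thus $\|A^j\|\ge d^j|J|$, a contradiction.

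Take $K$ and $i$ as in the claim, let $p$ be an end of $K$, and put $m=i+1$. For $q\in K$ and $b\notin\inte J$, parts (4), (2) and (1) of lemma \ref{basic} give:
\[
A^mu(b,q)-A^mu(b,p)=Au(T^ip,T^iq)\ge u(T^mp,T^mq).
\]
Since $|T^i(K)|\ge1/d$, we have $T^m(K)=\T$. By the triangle inequality we can therefore choose $q$ so that the right side is at least $\|u\|/3$.
\end{proof}

\begin{proposition}
\label{gap}
Suppose $1<\lambda<d$, and let $\Lambda$ be the maximum of $\lambda(\cdot)$ on $Q_N$. Then there is an $M'\in Q_N$ such that for all $\mu>\Lambda$:
\[
\|u'_\mu\|\le N^C/\epsilon.
\]
\end{proposition}

\begin{proof}
Take the arcs $I_a$ from lemma \ref{noreturn}, and put $J_a=T^N(I_a)$ and $W=T^{-1}(\bigcup_aI_a)$. For $t\in\prod_aI_a$, all vertices of $M(t)$ lie in $W$, while $T^i(I_a)$ misses $W$ for $0\le i<N$. So for these majors each $I_a$ is $N$-free and $P_N$ misses $W$.

Since $|J_a|=1/(40s^2N)$ and $\lambda<d$, lemma \ref{branch} applies to $M$ and $J_a$ with $j\le C\log N$. It gives points $p_a\in J_a$ and integers $m_a\le C\log N$. Let $t'_a\in I_a$ satisfy $T^Nt'_a=p_a$, and put $M'=M(t')$.

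As $\|u'_\mu\|$ decreases with $\mu$, we may assume $\mu\le\Lambda+\epsilon$. Then $\lambda<\mu\le\lambda+C\epsilon^{1/k}$ by proposition \ref{modulus}, so $\mu^{-N}\ge\lambda^{-N}/2$. Write $u=u'_\mu$. We may also assume $\|u\|\ge1/\epsilon$.

\smallskip
\emph{Step 1: choosing a second major.} By lemma \ref{osc}(2) for $M'$ with $\tau=\lambda$, we have $\osc_\delta(u)\le C\epsilon\|u\|$. Since $\mu u-Au=\sigma+(A'-A)u$, lemma \ref{close} gives $\|\mu u-Au\|\le C\epsilon\|u\|$. As $m_a\le C\log N$, it follows that:
\[
\|\mu^{m_a}u-A^{m_a}u\|\le N^C\epsilon\|u\|=o(\|u\|).
\]
So lemma \ref{branch} gives $q_a\in J_a$ with $u(b,q_a)-u(b,p_a)\ge\mu^{-m_a}\|u\|/4$ for all $b\notin\inte J_a$. Let $t''_a\in I_a$ satisfy $T^Nt''_a=q_a$, and put $M''=M(t'')$. Apply \eqref{split}, \eqref{head} and lemma \ref{basic}(4) to $M'$. For every $x\notin I_a$ we obtain:
\begin{equation}
\label{gain}
u(x,t''_a)-u(x,t'_a)\ge\tfrac14\mu^{-N-m_a}\|u\|-\epsilon\ge\xi\|u\|,
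\end{equation}
where $\xi=N^{-C_3}\epsilon$ for a suitable constant $C_3>0$.

\smallskip
\emph{Step 2: comparing the operators.} Let $\chi_{sep}$ be the indicator of the pairs separated by a leaf of $M''$, and $\chi_W$ that of the pairs with a point in $W$. If $x,y\notin W$, no vertex meets $x$ or $y$ as $t$ moves from $t'$ to $t''$. So $M'$ and $M''$ have the same ordered list of separating leaves. In the chain of pieces, replace the points $t'_a$ by $t''_a$ one at a time. The neighbours of $t'_a$ in the chain lie outside $I_a$, so \eqref{gain} applies to each replacement. For the other pairs we use lemma \ref{close}. Together these give:
\[
(A''-A')u\ge\|u\|\,(\xi\chi_{sep}-C\epsilon\chi_W).
\]
Write $R''=R''(\mu)$, which exists as $\mu>\Lambda$, and put $g=\|R''\|$. By \eqref{resid} for $M'$ and $M''$ we have $u''_\mu\ge R''(A''-A')u$. Since $\|u''_\mu\|\le g$, we get:
\begin{equation}
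\label{balance}
\xi\|u\|\,\|R''\chi_{sep}\|\le g+C\epsilon\|u\|\,\|R''\chi_W\|.
\end{equation}

\smallskip
\emph{Step 3: estimating both sides.} By \eqref{blowup} and proposition \ref{modulus}, $g\ge c\epsilon^{-1/k}$. From $A''\one\le\one+(d-1)\chi_{sep}$ we obtain:
\[
(\mu-1)R''\one\le\one+(d-1)R''\chi_{sep},
\]
so $\|R''\chi_{sep}\|\ge cg$. Since $P''_N$ misses $W$, \eqref{two} gives $(A'')^i\chi_W\le2$ for $i\le N$. Then \eqref{split} yields:
\[
\|R''\chi_W\|\le C+2\lambda^{-N}g\le C\epsilon^{1/k}g.
\]
Dividing \eqref{balance} by $g$ leaves $c\xi\|u\|\le1+C\epsilon^{1+1/k}\|u\|$. As $\epsilon^{1+1/k}=o(\xi)$, we conclude that $\|u\|\le C/\xi$.
\end{proof}

The values $\lambda=d$ and $\lambda=1$ need separate arguments. The full pairs in the next proof are a finite time version of the totally separated pairs of \cite{Ke2}.

\begin{lemma}
\label{maximal}
Suppose that a major satisfies $\|A^n\|=d^n$ for some $n\ge4$. Then for each of its critical values $v$, two of the points $v,Tv,T^2v$ are within $d^{3-n}$ of each other.
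\end{lemma}

\begin{proof}
Call a pair \emph{$m$-full} if $A^m\one$ equals $d^m$ on it. An $m$-full pair is $(m-1)$-full, and so are its pieces. We claim that for $1\le m\le n$ there are two disjoint open arcs of length $d^{-m}$ such that every $m$-full pair has a point in each.

A $1$-full pair is separated by $d-1$ leaves. So the loops form a chain, and the pair has a point in each of the open arcs $E_1,E_2$ which form the end loops. This is the case $m=1$. Now let $(x,y)$ be $m$-full with $x\in E_i$, and let $v=T(\partial E_i)$. The piece $(Tx,v)$ is $(m-1)$-full, so $Tx$ lies in whichever of the two arcs for $m-1$ does not contain $v$. Its preimage under the homeomorphism $T:E_i\to\T\setminus\{v\}$ is an arc of length $d^{-m}$. This proves the claim.

Every critical value $v$ belongs to a piece of an $n$-full pair. So each of $v,Tv,T^2v$ belongs to an $(n-3)$-full pair, and two of them lie in the same arc.
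\end{proof}

\begin{lemma}
\label{horseshoe}
For any $M$ there is an $M(t)\in Q_N$ such that $t_1$ is a nonzero $d$-adic rational and $h(M(t))\ge(\log2)/(N+3)$.
\end{lemma}

\begin{proof}
For large $N$, the open arc $(v_1,v_1+\delta/2)$ misses $0$. As $t_1$ runs through it, the first leaf never meets $T^{-1}(0)$. Each complementary arc of this leaf has length at least $1/d$, so there is a point $b\in T^{-1}(0)$ which the leaf separates from $0$ for all these $t_1$. Choose $t_1$ in the open arc with $T^{N+2}t_1=b$, and put $M'=M(t)$. Every pseudometric $u$ satisfies $A'u(0,b)\ge2u(0,t_1)$ and $(A')^{N+2}u(0,t_1)\ge u(0,b)$. Hence $(A')^{N+3}u(0,b)\ge2u(0,b)$ for every pseudometric $u$, and iterating gives $(\lambda')^{N+3}\ge2$.
\end{proof}

\section{The Local H\"older Exponent}
\label{mainproof}

We can now prove theorem \ref{main}. Proposition \ref{modulus} supplies the upper bound on $\omega$, and the following supplies the lower bound.

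\begin{proposition}
\label{lower}
If $h(M)>0$, then for all large $N$ there is an $M'\in Q_N$ with:
\[
|h(M')-h(M)|\ge N^{-C}\lambda^{-N/k}.
\]
\end{proposition}

\begin{proof}
All spectral radii lie in $[1,d]$, so differences of $h$ and of $\lambda$ are comparable. Suppose first that $\lambda<d$, and take $\Lambda$ and $M'$ from proposition \ref{gap}.

If $k=1$, then \eqref{blowup} and lemma \ref{osc}(3) give $c/(\mu-\lambda')\le N^C/\epsilon$ for $\Lambda<\mu\le d+1$. So $\Lambda-\lambda'\ge N^{-C}\epsilon$, and one of $\Lambda$ and $\lambda'$ differs from $\lambda$ by at least half of this.

If $k\ge2$, put $\eta=\Lambda-\lambda+\epsilon\ge\epsilon$. Either $\eta>\epsilon^{1/k}$, or propositions \ref{persist} and \ref{gap} give:
\[
\frac{c\,\epsilon^{1/k}}{\epsilon\,\eta}\le\|u'_{\lambda+\eta}\|\le\frac{N^C}{\epsilon}.
\]
In both cases $\eta\ge N^{-C}\epsilon^{1/k}$. Since $\epsilon$ is exponentially smaller than $\epsilon^{1/k}$, the same kind of bound holds for $\Lambda-\lambda$.

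Now suppose $\lambda=d$. Then $\|R(\mu)\|\le1/(\mu-d)$, so $k=1$. The set of $t_1\in[v_1,v_1+d^{-N}/2]$ for which two of $t_1,Tt_1,T^2t_1$ are within $d^{-N-4}$ has measure at most $6d^{-N-4}<d^{-N}/2$. Take $M'=M(t)$ with $t_1$ outside this set, and put $n=N+7$. The norm $\|(A')^n\|$ is an integer, so by lemma \ref{maximal} it is at most $d^n-1$. Thus:
\[
h(M')\le\frac1n\log(d^n-1)\le\log d-\frac{d^{-n}}{n}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
If $h(M)>0$ then $\lambda^{-N/k}=(d^{-N})^\alpha$. So propositions \ref{modulus} and \ref{lower} give the stated bounds for $\delta=d^{-N}$. If $h(M)=0$, the bound for $\delta=d^{-N}$ is lemma \ref{horseshoe}. As $\omega$ is monotone in $\delta$, the bounds extend to all small $\delta$, and they determine the exponent. The lower bounds use only majors in $Q_N\subset\Pi$, so $h\mid_\Pi$ has the same exponent.
\end{proof}

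\section{The Range of the Index}
\label{range}

This section proves theorem \ref{indexthm}. The idea is that a pole of order $k$ produces $k$ nested cycles of sets of angles, all with the same entropy. Passing from one cycle to the next either loses a leaf or at least doubles the period.

Fix $M$ with $\lambda>1$, and expand:
\[
u_\mu=\sum_{j=1}^k(\mu-\lambda)^{-j}\rho_j+O(1).
\]
From $\mu u_\mu=\sigma+Au_\mu$ we get $A\rho_j=\lambda\rho_j+\rho_{j+1}$, where $\rho_{k+1}=0$. For $0\le j\le k$, write $x\sim_jy$ if $u_\mu(x,y)=O((\mu-\lambda)^{-j})$ as $\mu\downarrow\lambda$. This is an equivalence relation, and we call its classes \emph{$j$-classes}. The same identity and lemma \ref{basic} give the following facts.
\begin{itemize}
\item The map $T$ sends each $j$-class $E$ into a $j$-class, which contains the pieces of all pairs in $E$.
\item Each leaf lies in a single $j$-class. A leaf separating two points of a $j$-class lies in that class.
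\item For $j\ge1$, the function $\rho_j$ is a pseudometric on each $j$-class. There it satisfies $A\rho_j=\lambda\rho_j$, and $\rho_j(x,y)=0$ exactly when $x\sim_{j-1}y$.
\end{itemize}
For $j\ge 1$, a \emph{$j$-cycle} is a periodic orbit of $j$-classes such that $\rho_j$ is not identically zero on at least one of them. The single $k$-class $\T$ is a $k$-cycle.

\begin{lemma}
\label{nested}
For $j\ge2$, the union of the classes of any $j$-cycle contains a $(j-1)$-cycle.
\end{lemma}

\begin{proof}
Let $Y$ be the set of pairs lying in a common class of the $j$-cycle. It is closed under taking pieces. We claim that some pair in $Y$ has $\rho_j=0$ and $\rho_{j-1}\neq0$.

Suppose not, and fix $n$ with $\lambda^n>2$. Then for some $K$, the function $w=\rho_{j-1}-K\rho_j$ is at most $0$ on the finite set $Y\cap(P_n\times P_n)$. On $Y$ we have, for all $m$:
\[
A^mw=\lambda^mw+m\lambda^{m-1}\rho_j.
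\]
Let $B=\sup_Y\max(w,0)$. Taking $m=n$ and using \eqref{two} gives $\lambda^nB\le2B$, so $w\le0$ on $Y$. Then $A^mw\le0$ on $Y$ for all $m$. This is false for large $m$ at a pair where $\rho_j>0$, which proves the claim.

So some $(j-1)$-class $E$ inside the cycle contains a pair with $\rho_{j-1}>0$. Let $E_m$ be the $(j-1)$-class containing $T^m(E)$. On this pair $A^m\rho_{j-1}=\lambda^m\rho_{j-1}$. Hence $\rho_{j-1}$ is not identically zero on any $E_m$, and the number of $m$-pieces is unbounded. So $E_m$ contains a leaf for infinitely many $m$. There are finitely many leaves, so the sequence $E_m$ is eventually periodic.
\end{proof}

We obtain nested cycles $Z_1,\dots,Z_k$, where $Z_j$ is a $j$-cycle. Let $p_j$ be the period of $Z_j$, and let $S_j$ be the set of leaves in its classes. Then $S_j\subset S_{j+1}$, and each class of $Z_{j+1}$ contains exactly $p_j/p_{j+1}$ classes of $Z_j$. The second half of the next proof adapts an argument from \cite[section 4]{Ke1}.

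\begin{lemma}
\label{stall}
If $S_j=S_{j+1}$, then $p_j\ge2p_{j+1}$ and $\lambda^{p_j}>2$.
\end{lemma}

\begin{proof}
Write $r=\rho_{j+1}$. For a pair in a class of $Z_{j+1}$, the intermediate points of the chain of $n$-pieces are images of leaves in $S_j$, so they lie in classes of $Z_j$. If $p_j=p_{j+1}$ they all lie in one $j$-class, so $r$ vanishes on all but two $n$-pieces. Then $\lambda^nr\le2\|r\|$ for all $n$, and $r$ vanishes on every class of $Z_{j+1}$. This is impossible, so $p_j\ge2p_{j+1}$.

Consider pairs of points from distinct classes of $Z_j$ inside a common class of $Z_{j+1}$. On these pairs $r$ takes finitely many values, all positive. Let $\beta=r(x,y)$ be the least. We have $r(T^{p_j}x,T^{p_j}y)=\beta$ and $\lambda>1$, so there is a first $i<p_j$ with:
\[
r(T^{i+1}x,T^{i+1}y)\neq\lambda r(T^ix,T^iy).
\]
Suppose every leaf separating $T^ix$ from $T^iy$ were in the $j$-class of one of these points. Those in the class of $T^ix$ would come first, so $r$ would vanish on all pieces but one. This would give $Ar(T^ix,T^iy)=r(T^{i+1}x,T^{i+1}y)$, contrary to the choice of $i$. So some separating leaf, with a vertex $z$, lies in a third $j$-class. This class belongs to $Z_j$ because $S_{j+1}=S_j$. By lemma \ref{basic}(2):
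\[
\lambda^i\beta=r(T^ix,T^iy)=r(T^ix,z)+r(z,T^iy)\ge2\beta.
\]
Hence $\lambda^{p_j}>\lambda^i\ge2$.
\end{proof}

\begin{proof}[Proof of theorem \ref{indexthm}]
(1) We may assume $h(M)>0$. A pair in a class containing $m$ leaves has at most $m+1\le2^m$ pieces. So a pair in a class of $Z_1$ has at most $2^{|S_1|}$ pieces after $p_1$ steps, all in the same class. Taking the supremum of $\rho_1$ on that class gives $\lambda^{p_1}\le2^{|S_1|}$. In particular $|S_1|\ge1$.

Let $e$ be the number of $j<k$ with $S_j=S_{j+1}$. If $e\ge1$, let $j$ be the largest. Lemma \ref{stall} gives $\lambda^{p_j}>2$ and $p_1\ge2^{e-1}p_j$, so $|S_1|>2^{e-1}\ge e$. Thus $|S_1|\ge e+1$ in all cases, and:
\[
s=|S_k|\ge|S_1|+(k-1-e)\ge k.
\]

(2) For the stratum $\Pi(n_1,\dots,n_s)$, take the fixed points $0=\beta_0<\dots<\beta_s=1$ of $T$ with $\beta_a-\beta_{a-1}=(n_a-1)/(d-1)$. Each open arc $(\beta_{a-1},\beta_a)$ is mapped onto $\T$. So we can choose $v_a=\beta_{a-1}+y_a$ in it such that:
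\[
Tv_a=0\quad(a\ge k),\qquad Tv_a=v_{a+1}\quad(a<k).
\]
Let $L_a$ have vertices $\beta_{a-1}+(y_a+i)/d$ for $0\le i<n_a$. Since $0<y_a<(n_a-1)/(d-1)$, these lie in $(\beta_{a-1},\beta_a)$, and $v_a$ lies between the first and the last. Also $v_a$ is not a vertex, as $Tv_a\neq v_a$. So these leaves form a rational major with $P=\{0,v_1,\dots,v_s\}$. The pair $(0,v_a)$ is separated only by $L_a$, and $(v_a,v_b)$ exactly by $L_a$ and $L_b$.

For $w\in\mathbb{R}^s$, define $\phi_w$ on pairs of distinct points of $P$ by $\phi_w(0,v_a)=w_a$ and $\phi_w(v_a,v_b)=w_a+w_b$. Listing the pieces gives $A\phi_w=\phi_{Bw}$, where:
\[
(Bw)_a=2w_a+w_{a+1}\quad(a<k),\qquad(Bw)_a=2w_a\quad(a\ge k).
\]
For $w=(1,\dots,1)$ we have $1\le\phi_w\le2$. So the $n$-th power of Thurston's matrix has norm comparable to $\|B^n\|$, and hence to $n^{k-1}2^n$. By corollary \ref{identify}, the entropy is $\log2$ and the index is $k$.

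(3) The set $\{h>0\}$ is open, and it is dense by lemma \ref{horseshoe}. Let $\mathcal{E}$ be the set of $M$ in it which have an eigenmetric $\rho$, a critical value $v$, and an integer $p\ge1$ such that:
\[
\lambda^p\le2^{d-1},\qquad\rho(v,T^pv)=0.
\]
If $k(M)\ge2$ then $M\in\mathcal{E}$, as we see by taking $\rho=\rho_k$, $p=p_1$, and the value of a leaf in $S_1$.

The set $\mathcal{E}$ is closed in $\{h>0\}$. Indeed, along a sequence converging in $\{h>0\}$ the integers $p$ are bounded, and the eigenmetrics of norm $1$ are equicontinuous by lemma \ref{osc}(1). By lemma \ref{close}, a subsequential limit of $(\rho,v,p)$ has the required properties.

Suppose that $M\in\mathcal{E}$ and that $v$ has a dense orbit. Lemma \ref{basic}(1) gives $\rho(T^iv,T^{i+p}v)=0$ for all $i$. By continuity and the triangle inequality, $\rho(x,T^{mp}x)=0$ for all $x$ and $m$. The preimages of any point under powers of $T^p$ are dense, so $\rho=0$, a contradiction. Rotating leaves shows that the majors whose critical values all have dense orbits are dense. So $\{h>0\}\setminus\mathcal{E}$ is open and dense.
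\end{proof}

\section{The Endpoint Exponent}
\label{endpoint}

We finish by proving theorem \ref{endpointthm}, which is the combination of the next two propositions.

\begin{proposition}
If $M$ is rational and $h(M)>0$, then $\omega(M,\delta)=O(\delta^\alpha)$.
\end{proposition}

\begin{proof}
The factor $N$ in proposition \ref{modulus} comes only from the bound on $1+|P_N|$ and from the last step of \eqref{head}. Here $|P_N|$ is bounded. If $\lambda<d$, the middle sum in \eqref{head} with $\tau=\lambda$ is at most $C\lambda^{-N}$. If $\lambda=d$ then $\lambda'\le\lambda$ automatically, and lemma \ref{truncate} does not use \eqref{head}. So the proof of proposition \ref{modulus} works with $\epsilon=\lambda^{-N}$.
\end{proof}

Let $M_t\in\Pi(d)$ be the major whose leaf is $T^{-1}(t)$, with operator $A_t$ and spectral radius $\lambda_t$. We have $md(M_t,M_{t'})=\frac2d\sigma(t,t')$ by \cite[section 2.5]{Ke1}, and the exponent at $M_t$ is $\log_d\lambda_t$. For a word $w$ in the digits $0,\dots,d-1$, let $[w]$ be the closed arc of angles with a base $d$ expansion starting with $w$.

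\begin{proposition}
For each $K>0$, let $U_K$ be the set of $t$ such that $\lambda_t>1$ and, for some $t'\neq t$:
\[
|\lambda_{t'}-\lambda_t|>K\sigma(t,t')^{\log_d\lambda_t}.
\]
Then $U_K$ is open and dense. For $t\in\bigcap_{K\in\mathbb{N}}U_K$, the ratio $\omega(M_t,\delta)/\delta^{\log_d\lambda_t}$ is unbounded as $\delta\to0$.
\end{proposition}

\begin{proof}
Openness follows from continuity, and the last claim holds because $\lambda_t$ is bounded. By lemma \ref{maximal}, $\lambda_t=d$ for only finitely many $t$. So by lemma \ref{horseshoe}, the nonzero $d$-adic rationals $\theta$ with $1<\lambda_\theta<d$ are dense. It suffices to find points of $U_K$ arbitrarily near such a $\theta$. Fix $1<\lambda_-<\lambda_\theta<\lambda_+<d$, and fix $n_0$ with $32\lambda_-^{-n_0}\le\lambda_--1$.

\smallskip
\emph{Step 1: a branch around $\theta$.} Let $E$ be an arc centred at $\theta$ which misses the finite set $\{T^j\theta\mid j\ge1\}$. For $t$ near $\theta$, let $F_t$ be the arc between consecutive vertices of $M_t$ which contains $0$. For large $m$, let $E_t$ be the component of $T^{-m}(F_t)$ containing $\theta$. The orbit of $\theta$ avoids the vertices of $M_\theta$ and ends at $0$. So we can fix $m$ such that, for all $t$ near $\theta$, the arc $E_t$ lies in $E$ and is $m$-free for $M_t$.

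Choose a word $w_0$ with $[w_0]$ so close to $\theta$ that for all $t\in[w_0]$ these properties hold, together with:
\[
[w_0]\subset E_t,\qquad\lambda_-<\lambda_t<\lambda_+,\qquad T^jt\notin E\quad(1\le j\le n_0).
\]
Let $\rho$ be an eigenmetric of norm $1$ for such an $M_t$. By parts (4) and (2) of lemma \ref{basic}, for $y,y'\in[w_0]$ the difference $\rho(x,y)-\rho(x,y')$ is the same for all $x\notin E$.

\smallskip
\emph{Step 2: diameters give entropy gaps.} Let $I\subset[w_0]$ be an arc containing $t$, and let $D$ be its $\rho$-diameter. We claim that for some $t'\in I$:
\begin{equation}
\label{diamgap}
|\lambda_{t'}-\lambda_t|\ge(\lambda_--1)D/4.
\end{equation}
For a pseudometric $u$, let $\Delta(u)$ be the least constant such that for all quadruples:
\[
u(x,y)+u(z,z')\le\max\{u(x,z)+u(y,z'),\ u(x,z')+u(y,z)\}+\Delta(u).
\]
Gluing two spaces at a point does not increase this constant. Indeed, a quadruple split two and two satisfies the inequality with constant $0$, and if it is split three and one we may move the single point to the gluing point. So $\lambda_t\Delta(\rho)\le\Delta(\rho)$, and $\Delta(\rho)=0$. Thus $\rho$ is pulled back from an $\mathbb{R}$-tree. As $\rho$ is continuous, the image of $I$ is a subtree, and the distance from any given point varies by at least $D/2$ on it. Hence we can choose $t'\in I$ such that $g=\rho(x,t')-\rho(x,t)$, for $x\notin E$, satisfies $D/4\le|g|\le D$.

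Let $\chi_{sep}$ be the indicator of the pairs separated by $M_{t'}$, and $\chi_E$ that of the pairs with $Tx$ or $Ty$ in $E$. Where $\chi_E=0$ we have $(A_{t'}-A_t)\rho=2g\chi_{sep}$. Everywhere we have $|(A_{t'}-A_t)\rho|\le2D$, because a pair separated by only one of the two majors has $Tx$ or $Ty$ in $I$. Therefore:
\[
|(A_{t'}-A_t)\rho-2g\chi_{sep}|\le4D\chi_E.
\]
The leading Laurent coefficient of the resolvent of $A_{t'}$ at $\lambda_{t'}$ is a positive operator. Evaluating it at a suitable pair and rescaling gives a positive functional $\nu$ with $\nu\circ A_{t'}=\lambda_{t'}\nu$ and $\nu(\one)=1$. From $A_{t'}\one\le\one+\chi_{sep}$ we get $\nu(\chi_{sep})\ge\lambda_--1$. From \eqref{two} we get $A_{t'}^{n_0}\chi_E\le2$, so $\nu(\chi_E)\le2\lambda_-^{-n_0}$. Hence:
\[
|\lambda_{t'}-\lambda_t|\,\nu(\rho)\ge\tfrac12(\lambda_--1)D-8\lambda_-^{-n_0}D\ge\tfrac14(\lambda_--1)D.
\]
Since $\nu(\rho)\le1$, this proves \eqref{diamgap}.

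\smallskip
\emph{Step 3: a short arc of large diameter.} We use words of Zimin type. Given $n$, let $a_1,\dots,a_r$ be all the words of length $n$, and put:
\[
w_i=w_{i-1}a_iw_{i-1}\qquad(1\le i\le r).
\]
Let $N=|w_r|$ and $I=[w_r]$, and take $t\in I$ irrational. Let $y_i$ be the angle whose expansion consists of the first $N-|w_{i-1}|$ digits of $w_r$, followed by the digits of $t$. Since $w_{i-1}$ is both a prefix and a suffix of $w_r$, we have $y_i\in\inte I$ and $T^Ny_i\in\inte[a_i]$. Also $T^jy_i$ is a vertex of $M_t$ for $j=N-|w_{i-1}|-1$.

For $j<N$, the arc $T^j(I)$ has rational ends and length at most $1/d$, so it contains at most one vertex. Therefore the subdivision of $I$ in the proof of lemma \ref{basic}(3) includes every $y_i$. This gives:
\[
\lambda_t^ND\ge\sum_j\rho(z_j,z_{j+1}),
\]
where $(z_j)$ is a subdivision of $[0,1]$ with a point in the interior of every $[a_i]$.

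By lemma \ref{osc}(1) there is an $n_1$, depending only on $d$ and $\lambda_-$, with $\osc_{d^{-n_1}}(\rho)\le1/4$. So there are words $b,b'$ of length $n_1$ with $\rho\ge1/2$ on $[b]\times[b']$. Assume $n>n_1$. For each word $a$ of length $n-n_1$, there are subdivision points in $[ab]$ and $[ab']$. By lemma \ref{basic}(1) their $\rho$-distance is at least $\lambda_t^{n_1-n}/2$. Summing over $a$ gives:
\[
D\ge\tfrac12(d/\lambda_+)^{n-n_1}\lambda_t^{-N}.
\]
Finally, $\sigma(t,t')\le d^{-N}$ gives $\sigma(t,t')^{\log_d\lambda_t}\le\lambda_t^{-N}$. So \eqref{diamgap} shows that $t\in U_K$ once $n$ is large.
\end{proof}

\end{document}
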